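# Fully dynamic biconnectivity in $O(\log^2 n/\log\log n)$ time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic data structure for biconnectivity in a graph that undergoes edge insertions and deletions. Updates take $O(\log^2 n/\log\log n)$ amortized time, and the space is linear. Testing whether two vertices are biconnected, and finding the first cut vertex between them, take $O(\log n/\log\log n)$ worst-case time.

Both time bounds improve those of Holm, Nadara, Rotenberg and Sokołowski (2025) by a factor $\Theta((\log\log n)^3)$. They equal the best deterministic bounds known for plain connectivity, due to Wulff-Nilsen. The query time is optimal for polylogarithmic update time.

We represent the blocks of all levels by one forest with levels on its nodes. A potential argument shows that each update needs only $O(\log n)$ local changes to the shape of this forest, amortized. We then support each such change, and each operation on a single level, in $O(\log n/\log\log n)$ amortized time.

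## 1 Introduction

Two vertices are *biconnected* if they lie on a common cycle. If two connected vertices are not biconnected, then either a cut vertex separates them or they are the ends of a bridge. The fully dynamic biconnectivity problem is to answer such questions while edges are inserted and deleted.

The problem is at least as hard as dynamic connectivity: after adding a vertex adjacent to all others, two old vertices are biconnected exactly if they were connected before. It also appears to be harder, since one deletion can break a block into linearly many blocks. We show that the best known deterministic bounds for connectivity can nevertheless be attained.

**Theorem 1.** *On a word RAM with $\Omega(\log n)$-bit words, there is a deterministic data structure for a simple, initially edgeless graph on $n$ vertices that supports:*

- *$\mathrm{Insert}(u,v)$ and $\mathrm{Delete}(e)$, which add and remove an edge;*
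- *$\mathrm{AreBiconnected}(u,v)$, which tests whether $u$ and $v$ are biconnected;*
- *$\mathrm{NextCutVertex}(u,v)$, which for connected $u,v$ returns the cut vertex closest to $u$ among those separating them, or $v$ if there is none.*

*Updates take $O(\log^2 n/\log\log n)$ amortized time and queries take $O(\log n/\log\log n)$ worst-case time. Initialization takes $O(n)$ time, and the space is $O(n+m)$ for a graph with $m$ edges.*

By the reduction above, a better update time with the same query time would improve on Wulff-Nilsen's connectivity structure [Wul13]. The trade-off $t_q\log(t_u/t_q)=\Omega(\log n)$ of Pătraşcu and Demaine [PD06] also carries over. Hence no structure with polylogarithmic update time $t_u$ has an asymptotically smaller query time $t_q$.

**Corollary 2.** *The same bounds hold for 2-edge connectivity queries, after $O(n)$ initial updates.*

*Proof.* Replace each vertex by a cycle with three permanent nodes and one node per incident edge. This preserves 2-edge connectivity and turns each update into $O(1)$ updates. The new graph has maximum degree three, so biconnectivity and 2-edge connectivity coincide in it. Rebuild whenever $n+m$ has doubled or halved. ∎

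**History of fully dynamic biconnectivity.** Henzinger [Hen95] obtained sublinear update time, and Henzinger and King [HK95] gave randomized polylogarithmic bounds. Holm, de Lichtenberg and Thorup [HLT01] achieved $O(\log^5 n)$ deterministically. Thorup's approximate counting [Tho00] reduces this to $O(\log^4 n\log\log n)$.

The best previous result is by Holm, Nadara, Rotenberg and Sokołowski [HNRS25]. They have update time $O(\log^2 n\,(\log\log n)^2)$, query time $O(\log n\,(\log\log n)^2)$ and space $O(m+n(\log\log n)^2)$. For 2-edge connectivity the best update time was also $O(\log^2 n\,(\log\log n)^2)$ [HRT18].

With randomization, connectivity admits $O(\log n\,(\log\log n)^2)$ expected amortized update time [HHKPT23]. Polylogarithmic worst-case update time was recently obtained, also with randomization, for 2-edge connectivity [MPY26]. That paper lists the worst-case problem for biconnectivity as open, and we do not address it.

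### 1.1 Technical overview

Throughout, $h=\log n/\log\log n$ and $L=\lceil\log_{3/2}n^2\rceil$.

**Reducing biconnectivity to level forests.** Following [HLT01], we keep a spanning forest $F$ of the graph $G$ and give each non-tree edge a level in $\{0,\dots,L\}$. The graph $G_i$ consists of $F$ and the non-tree edges of level at least $i$.

Every edge has two *darts*, one at each end. Let $T$ be the forest on the vertices and darts in which each dart is adjacent to its vertex, and the two darts of each tree edge are adjacent to each other.

An *$i$-part* is the set of darts of a block of $G_i$, where a bridge counts as a block. Each dart of an edge outside $G_i$ is an $i$-part by itself. The $i$-parts partition the darts at a vertex into *$i$-classes*.

The *neighborhood tree* $K_v$ describes the classes at $v$:

- Its root is $v$, with level $-1$.
- Its leaves are the darts at $v$, with level $\infty$.
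- Its other nodes, the *class nodes*, have at least two children and a level in $\{-1,\dots,L\}$.
- Levels never decrease from parent to child.

The *level of two darts* at $v$ is the level of their lowest common ancestor. It is at least $i$ exactly when they share an $i$-class.

The *level forest* $T^*$ arises from $T$ by replacing the star around each vertex $v$ by $K_v$. Two darts lie in the same $i$-part exactly when they are joined in $T^*$ by a path of nodes of level at least $i$. The darts of a non-tree edge carry the level of that edge as their *label*.

We keep $T$ rooted. A child is *heavy* if its subtree has more than half the nodes of its parent's subtree, and *light* otherwise. The *selected edges* of a node of $T$ are those to its parent and its heavy child. If a vertex has both, the two darts they lead to form its *selected pair*.

Let $P$ be a directed path in $T^*$, given by its ends.

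- $\mu(P)$ is the minimum level on $P$, and the nodes attaining it are *lowest*.
- A node of $P$ is *plain* if it is a class node with exactly two children, both on $P$.
- The *projection* of a node is the node of $P$ closest to it.
- $R_j(P)$ is the set of darts $x$ such that all nodes from $x$ to its projection, inclusive, have level at least $j$.

A *level forest structure* supports the following *short operations*.

- $\mathrm{Connected}(x,y)$ and $\mathrm{Project}(P,x)$ have the evident meaning.
- $\mathrm{First}(P,\cdot)$ returns the first node of $P$ of a requested kind, with its level. The kinds are: other than the start; a dart; lowest; lowest and not plain.
- $\mathrm{Size}(P,j)$ returns $|R_j(P)|$ within a factor $1.1$.
- $\mathrm{FindLabel}(P,j)$ returns a dart of $R_j(P)$ with label $j$ whose projection comes first, if there is one.
- $\mathrm{SetLabel}$ changes or removes one label. $\mathrm{SetLevel}$ changes the level of one class node by $\pm1$.
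- $\mathrm{Raise}(P)$ increments the levels of the lowest nodes. With $\mu=\mu(P)$, it requires that no node of $P$ has level $\mu+1$, and that the neighbors off $P$ of the lowest nodes have level at most $\mu$.
- $\mathrm{Lower}(P)$ decrements the levels of the lowest nodes. With $\mu=\mu(P)$, it requires that every dart of $R_\mu(P)$ not projecting to the last node lies in $R_{\mu+1}(P)$ and does not have label $\mu$.
- $\mathrm{Split}(X,\cdot)$ gives a node $X$ of some $K_v$ a new child of the same level. The new child takes over either two given children of $X$, or all but one given child.
- $\mathrm{Merge}(Y)$ contracts a class node $Y$ into its parent, which must have the same level.

It also supports three *long operations*. $\mathrm{Link}$ and $\mathrm{Cut}$ add and remove an edge that belongs to both $T$ and $T^*$, and $\mathrm{Evert}$ reroots a tree of $T$. Each returns a list of $O(\log n)$ vertices that includes all those whose selected pair changed. Isolated nodes may be created and destroyed. The user must keep the neighborhood trees at depth $O(\log n)$.

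**Lemma 3.** *Any sequence of $u$ graph updates can be carried out with $O(u)$ long operations, $O(u\log n)$ short operations and $O(u\log n)$ further time. A query needs $O(1)$ calls to $\mathrm{Connected}$ and $\mathrm{First}$.*

We take three ideas from [HNRS25]: withdrawing a deleted edge one level at a time, distinguishing bulk from local uncovering, and favoring two neighbors of each vertex. Our treatment of the selected pair also resembles the pre-splitting of [HR20].

The new point is the number of changes of shape. Promoting an edge merges classes at many vertices, and up to $\Theta(\log n)$ of these merges are not of the selected pair. We prove that all but amortized $O(1)$ merges merely increment the level of a plain node. One call to $\mathrm{Raise}$ performs many such increments together.

**Reducing level forests to word operations and bags.**

**Lemma 4.** *For forests with $N=n^{O(1)}$ nodes there is a level forest structure using $O(N)$ space, besides $o(n)$ space for lookup tables. Short operations take $O(h)$ amortized time, and $\mathrm{Connected}$ and $\mathrm{First}$ take $O(h)$ worst-case time. Long operations take $O(\log^{1.6}n)$ amortized time.*

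Lemmas 3 and 4 together give Theorem 1.

To prove Lemma 4 we decompose $T^*$ into a hierarchy of height $O(h)$ and degree at most $\log^{0.1}n$. Such hierarchies were used for bridge queries in [HRT18], which is also the source of our way of saving space. We store approximate counters [Tho00], arranged so that the counters of all children at one level fit in a word.

The preconditions of $\mathrm{Raise}$ and $\mathrm{Lower}$ ensure that a postponed update only needs to copy counters from one level to others. This replaces the counter matrices of [HRT18, HNRS25] and takes constant time.

Finally, $\mathrm{Split}$ and $\mathrm{Merge}$ cannot afford to rebuild a whole root path of the hierarchy. We therefore put the much smaller children of a node into a *bag* of constant depth. Separating these children, and grouping them into frozen chunks, follows the lazy local trees of [Tho00, Wul13]. Our bags must in addition maintain $\Theta(\log n)$ approximate sums under deletions, in $o(\log n)$ time per operation.

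## 2 Preliminaries

Logarithms are binary unless a base is given. We assume that $n$ exceeds a suitable constant.

The blocks of a graph are obtained by repeatedly uniting fundamental cycles that share an edge. In our terms:

> **(P)** The $i$-parts form the finest partition that keeps together the two darts of each tree edge and, for each non-tree edge of level at least $i$, all darts on the $T$-path between its two darts.

So parts are *convex*: with two darts, a part contains all darts between them in $T$. Also, an $i$-part that contains no edge of level exactly $i$ is an $(i+1)$-part.

### 2.1 Heavy paths

For a node $x$ of $T$, let $w(x)$ be one plus the total size of the subtrees of its light children. We use the version of dynamic trees with heavy paths and globally biased binary trees.

**Theorem 5** ([ST83], using [BST85]). *The heavy paths of a rooted $N$-node forest can be maintained under link, cut and evert in $O(\log N)$ time per operation and linear space. Each heavy path is the leaf sequence of a binary* path tree, *in which an inner node has as its weight $w$ the total weight of its leaves. The nodes have integer ranks such that:*

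- *a leaf has rank $\lfloor\log w\rfloor$, and every node has rank at most $\log w+O(1)$;*
- *ranks do not decrease from a node to its parent, and increase from a node to its grandparent.*

*Up to reversal, an operation changes the subtrees of $O(\log N)$ path tree nodes. Paths whose nodes and weights are unchanged keep their trees.*

Hang the root of each path tree from the leaf that is the $T$-parent of the top of its path. The resulting *virtual tree* has depth $O(\log N)$.

### 2.2 Counters and lookups

Let $\eta=1/\log n$. A *counter* is a nonnegative integer of size $n^{O(1)}$, rounded down to a floating-point number with relative error at most $\eta^2$. It has $O(\log\log n)$ bits. Integers up to $\log n$ are represented exactly.

A *lookup* evaluates a fixed polynomial-time function of $o(\log n)$ bits in constant time. We use a constant number of lookup tables, built in $o(n)$ time.

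## 3 Graph structure

This section proves Lemma 3. Put $n_i=n^2(2/3)^i$. We maintain:

> **(†)** An $i$-part that contains a non-tree edge of level at least $i$ has at most $n_i$ darts.

This holds automatically for $i=0$, and it keeps all edge levels below $L$. While an update is in progress, "part" and "class" refer to what the levels in $T^*$ currently describe.

**Canonical neighborhood trees.** A class node is *tied* if it has the level of its parent. The *pivot* of a vertex is the lowest common ancestor of its selected pair, if it has such a pair. We maintain:

> **(††)** Every pivot is a class node with exactly two children, and no other node is tied.

Thus $K_v$ has depth $O(L)$. Each node stores its vertex and its number of children, and each vertex stores its pivot. Parents, lowest common ancestors and neighbors along a path are found with $\mathrm{First}$.

To edit $K_v$ directly, we first merge its pivot if it is tied. After the edit we recreate the pivot, with one $\mathrm{Split}$ if necessary. The same two steps restore (††) at the vertices reported by a long operation.

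There are two kinds of edit. Let $a,a'$ be darts at $v$ with lowest common ancestor $X$, and let $A,A'$ be the children of $X$ above them.

- *Zip* applies when $X$ has level $j-1$, and unites the $j$-classes of $a$ and $a'$. If $X$ is the root or has a third child, give $A,A'$ their own parent by a $\mathrm{Split}$. Increment the level of their parent. Merge whichever of $A,A'$ is now tied.
- *Unzip* applies when $X$ has level $i\ge0$, and makes the $(i+1)$-class of $a$ an $i$-class by itself. If $X$ has a third child, split off all children except $A$. Decrement the level of $X$, and merge $X$ if it is now tied.

Each takes $O(1)$ short operations.

**Covering a path.** Suppose a non-tree edge is about to receive level $j$. Let $P$ be the path between its darts. We assume that $\mu(P)\ge j-1$ and that the parts of levels at least $j$ are correct.

A *junction* is a vertex whose two darts on $P$ have level $j-1$. By (P), we must zip these two darts at every junction. We use the following terms.

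- A junction is *straight* if the two $j$-classes to be united contain one selected dart each.
- A junction is *hard* if it is not straight and, in case $j\ge1$, the $(j-1)$-class of its two darts contains at least three $j$-classes.
- A $j$-part is *busy* if it contains a dart with label $j$.

**Lemma 6.** *Suppose $P$ meets $d$ busy $j$-parts and has $t$ hard junctions. Then all junctions can be zipped with $O(1+d+t)$ short operations, preserving (††).*

*Proof.* The $j$-parts meeting $P$ correspond to the maximal subpaths with all levels at least $j$. Call these subpaths *stretches*. The union of these parts is $R_j(P)$. If a stretch has a node of level exactly $j$, its part is not a $(j+1)$-part and is therefore busy.

List the busy stretches from left to right. On the remaining suffix of $P$, $\mathrm{FindLabel}$ and $\mathrm{Project}$ give a node of the next busy stretch, and $\mathrm{First}$ finds the junctions bounding it. Call these at most $2d$ junctions *explicit*.

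Also call a junction explicit if its neighborhood tree contains a lowest node of $P$ that is not plain. These are listed with $\mathrm{First}$, and they are all hard:

- At a straight junction, (††) shows that the pivot is the only lowest node, and it is plain.
- If $j\ge1$ and the $(j-1)$-class consists of two $j$-classes, it has a single node of level $j-1$, and this node is plain.

Zip the explicit junctions individually. Deleting from $P$ the nodes strictly between the two darts of each explicit junction leaves $O(1+d+t)$ subpaths. Call $\mathrm{Raise}$ on each subpath that contains a junction.

Such a subpath avoids the busy stretches, so it has no node of level $j$. Its lowest nodes are plain, so their only neighbors off the subpath are their parents. The call is therefore legal. Raising a plain node zips its junction and creates no tie. ∎

After covering, we label the two darts with $j$.

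To *try to promote* an edge of level $i$ with path $P$, call $\mathrm{Size}(P,i+1)$. This estimates the size of the $(i+1)$-part that the promotion would create.

- If the estimate is at most $0.6\,n_i$, the true size is at most $n_{i+1}$. We cover $P$ at level $i+1$.
- Otherwise the attempt *fails*, and the true size exceeds $n_i/2$.

**Insertions and queries.** To insert an edge, link two new darts to its ends. If the ends are in different trees, link the darts to each other. Otherwise cover the path between the darts at level $0$.

Consider a query on distinct connected vertices $u,v$. Let $a,a'$ be the first and last darts on the path from $u$ to $v$. An inner vertex of the tree path separates $u$ from $v$ exactly if its two path edges lie in different blocks, that is, if their darts have level $-1$.

So if the path from $a$ to $a'$ has minimum level $-1$, its first lowest node belongs to the first separating cut vertex. Otherwise there is no such vertex. In that case $u$ and $v$ are biconnected unless $a,a'$ are the darts of a bridge. A tree edge is a bridge exactly if the parent of its dart $a$ has level $-1$.

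### 3.1 Reducing deletions to non-tree edges

Let $e$ be a tree edge with darts $a,a'$, and let $i$ be the level of the parent of $a$ in its neighborhood tree. If $i=-1$, then $e$ is a bridge, and we cut $aa'$ and remove the two darts. To remove a dart that is a $0$-class by itself, merge the pivot of its vertex if it is tied. The dart is then a child of the vertex and can be cut.

Otherwise $i$ is the highest level of a non-tree edge joining the two sides of $e$. We find such a *replacement* of level $i$ by the method of [HLT01].

Call $\mathrm{FindLabel}$ at level $i$ on the path $(a,a')$. Since a replacement exists, the dart returned lies on the side of $a$. If the other dart of its edge projects to $a'$, this edge is a replacement. If not, try to promote it, and repeat.

The set $\{a,a'\}$ is an $(i+1)$-part, so no other $(i+1)$-part meets both sides. A failed attempt therefore shows that more than $n_i/2$ darts of the $i$-part of $e$ lie on the side of $a$. We then search from $a'$ instead, where by (†) no attempt can fail.

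Given a replacement $f$, cut $aa'$, link the darts of $f$ and remove their labels. Regard $e$ as a non-tree edge of level $i$. For $j\le i$ the graph $G_j$ is unchanged. For $j>i$ it exchanges one bridge for another. So no class changes, and (†) still holds.

### 3.2 Deleting non-tree edges

Let $e$ be a non-tree edge of level $\ell$ with darts $s,s'$, and let $P$ be the path between them. Remove the labels of $s$ and $s'$.

We first arrange that $P$ uses the selected pair at each of its vertices. For this we keep a *ballast*: a separate path of $3m+1$ dummy nodes of level $-1$. It costs $O(1)$ long operations per update, and no other tree of $T$ has more nodes. Evert at $s$ and link the ballast below $s'$. Every node after $s$ on the $T$-path to $s'$ is now a heavy child.

We then withdraw $e$ from $G_i$ in a *phase* for each $i=\ell,\ell-1,\dots,0$. When phase $i$ starts, $T^*$ describes the parts of $G_j-e$ for $j>i$ and those of $G_j$ for $j\le i$. After the last phase we cut off the ballast and remove $s$ and $s'$.

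Fix a phase $i$. By (P), the $i$-part of $e$ is the union of those parts of $G_i-e$ that meet $P$. By convexity they are ordered along $P$, say as $D_1,\dots,D_c$. Promotions from level $i$ do not change them.

We detach these parts from either end. At any time one stored $i$-part is $W=D_p\cup\dots\cup D_q$, and all other $i$-parts are correct. Let $Q$ be the subpath of $P$ from its first to its last dart in $W$, so that $W=R_i(Q)$. A *joint* is a vertex whose two darts on $Q$ have level exactly $i$. By (††), the nodes of level $i$ on $Q$ are exactly the pivots of the joints.

For a class $A$ at $v$, a dart is *behind* $A$ if the $T$-path from $v$ to it starts with a dart of $A$.

**Lemma 7.** *Let $v$ be the first joint, and let $A$ be the $(i+1)$-class of the dart by which $Q$ enters $v$. Let $\Lambda$ be the set of darts of $W$ behind $A$; these are the darts of $W$ whose projection precedes the pivot of $v$.*

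1. *$\Lambda\subseteq D_p$.*
2. *If no dart of $\Lambda$ has label $i$, then $\Lambda=D_p$ and $\Lambda$ is an $(i+1)$-part. Unzipping $A$ detaches it from $W$.*
3. *If in addition no dart of $W$ with label $i$ projects to the pivot, this unzip only decrements the level of the pivot.*

*Proof.* The darts of $Q$ before $v$ lie in one $(i+1)$-part. This part contains $A$ and is contained in $D_p$. Every $D_r$ with $r>p$ thus has a dart of $Q$ after $v$. If it also met $\Lambda$, convexity would force it to meet $A$. This proves (1).

For the other claims we use the following observation. Suppose an $(i+1)$-class $A'$ at $v$ lies in $D_r$, and some dart of $D_r$ is not behind $A'$. Then $D_r$ has a dart with label $i$ behind $A'$.

Indeed, by (P), the path of some non-tree edge of $D_r$ has darts both behind and not behind $A'$. This path passes through $v$ using exactly one dart of $A'$. So the edge has level exactly $i$, and one of its darts is behind $A'$.

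Under the hypothesis of (2), the observation with $A'=A$ gives $D_p\subseteq\Lambda$. Having no edge of level $i$, the set $D_p$ is an $(i+1)$-part. Unzipping separates exactly the darts behind $A$ from the rest of $W$.

For (3) it suffices to show that the pivot is not tied. If it were, $W$ would contain a third $(i+1)$-class $A'$ at $v$, with no dart of $Q$ behind it. The set $D_r$ containing $A'$ meets $Q$. The observation then gives a dart with label $i$ behind $A'$, and this dart projects to the pivot. ∎

A *sweep* repeats the following steps as long as $Q$ has a joint.

1. Let $x=\mathrm{FindLabel}(Q,i)$, and let $z$ be its projection. If there is no such dart, regard $z$ as lying beyond the end of $Q$.
2. If some nodes of level $i$ precede $z$, call $\mathrm{Lower}$ on the prefix of $Q$ that ends with the last of them.
3. If $z$ itself has level $i$, unzip at its joint as in Lemma 7.
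4. Shorten $Q$ to start after the joints just treated. If no joint remains, stop.
5. Try to promote the edge of $x$. If this fails, stop.

Apply Lemma 7 to the joints of step 2 from left to right. Decrementing each pivot correctly detaches the current $D_p$, which is an $(i+1)$-part without label $i$. These parts meet the prefix, and they contain all darts of $W$ that project before its last node. Hence the call to $\mathrm{Lower}$ is legal. It can only make pivots tied, so (††) is preserved. Step 3 is correct by Lemma 7(2).

In step 5, $x$ still lies in $W$, and its projection precedes the pivot of the first remaining joint. By Lemma 7(1), $x\in D_p$. So a sweep ends in one of two ways:

- No joint remains, and then $p=q$.
- A promotion fails, and then $|D_p|>n_i/2$.

In the second case we sweep from the other end. That sweep ends with $p=q$ or with $|D_q|>n_i/2$. Since $|W|\le n_i$ by (†), we have $p=q$ either way. All $i$-parts are now correct, and the phase is complete.

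### 3.3 Summary

Consider $u$ updates. They make $O(u)$ long operations and hence change $O(u\log n)$ selected pairs. There are $O(uL)$ promotions, because edge levels only increase until deletion. Every round of a sweep or replacement search, except the last, makes a promotion. It remains to bound the sums of $d$ and $t$ in Lemma 6.

**Lemma 8.** *Over all coverings, $\sum d=O(u\log n)$ and $\sum t=O(u\log n)$.*

*Proof.* Count the busy parts of all levels. A covering raises this count by at most $1-d$. Detaching a set $\Lambda$ does not raise it, and a long operation raises it by $O(L)$. This proves the first bound.

For the second we define a potential. For $i\ge0$, the *subclasses* of an $i$-class are the $(i+1)$-classes inside it.

- An $i$-class is *pivotal* if it contains the two selected darts of its vertex in different subclasses.
- A *fork* is a pivotal class with at least three subclasses.
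- The *excess* of a class with $\sigma$ subclasses is $\max(0,\sigma-3)$ if it is pivotal, and $\max(0,\sigma-2)$ otherwise.
- The *$i$-regions* arise from the $(i+1)$-parts by uniting, for every pivotal $i$-class, the two parts containing its selected darts.

Regions are convex. A fork of level $i$ *belongs* to the $i$-region containing its selected darts. Summing over all levels, let
$$\Phi=(\text{total excess})+2\cdot(\text{number of regions to which a fork belongs}).$$
Initially $\Phi=0$, and always $\Phi\ge0$. We examine each kind of change.

*Covering at level $j$: effect on level $j$.* At a junction that bounds no busy stretch, both united classes have a single subclass. The new class has two subclasses, so it has no excess and is not a fork. Each of the at most $2d$ other junctions adds $O(1)$ excess and at most one fork. The $j$-regions can only merge. So $\Phi$ gains $O(d)$.

*Covering at level $j\ge1$: effect on level $j-1$.* No excess grows and no fork appears. The $(j-1)$-regions meeting $P$ merge into one, and the others are unchanged.

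Consider a hard junction. Zipping it removes one subclass and does not change whether the class is pivotal. If the class had positive excess, its excess drops by one. Otherwise it was a fork with exactly three subclasses. Since the junction is not straight, exactly one of its two darts on $P$ lay in the region of this fork. By convexity, one region accounts for at most two such junctions.

So if $t'$ hard junctions are of the second kind, at least $t'/2$ regions with forks merge into one. Altogether $\Phi$ loses at least $(t-t')+2(t'/2-1)=t-2$. A covering affects no other level.

*Detaching $\Lambda$ in phase $i$.* At level $i$, a pivotal class loses one subclass and ceases to be pivotal, so its excess is unchanged. No fork appears. The set $\Lambda$ becomes a region without a fork, and the rest of its former region stays together.

At level $i-1$, if $i\ge1$, a class gains one subclass and becomes pivotal. Its excess is unchanged, and so are the $(i-1)$-regions. The class may become a fork. However, all darts of $P$ lie in a single $(i-1)$-region throughout the phase, and every such fork belongs to that region. Hence all the detachments of one phase together raise $\Phi$ by at most $2$.

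*Long operations.* A change of one selected pair makes at most one class cease to be pivotal and at most one become pivotal. It changes $\Phi$ by $O(1)$. A cut also splits at most one region per level. So a long operation raises $\Phi$ by $O(\log n)$.

It follows that the coverings with $j\ge1$ have $\sum t=O(u\log n)$. When $j=0$, the path uses an edge to a light child at every hard junction. A path of $T$ has $O(\log n)$ such edges, and there are at most $u$ coverings with $j=0$. ∎

This completes the proof of Lemma 3.

## 4 Tree structure

Sections 4–7 prove Lemma 4. Set
$$k=\lfloor\tfrac1{100}\log\log n\rfloor,\qquad B=2^k,\qquad b=\log^{0.1}n,\qquad S=\log^{0.2}n.$$
This section implements the operations that do not change the shape of $T^*$. We treat counters as exact and bound their error in Section 7.

### 4.1 Clusters and gates

A *cluster* is a connected set of nodes of $T^*$ that is left by at most two edges, its *ports*. If there are two ports, the cluster's nodes on the path between them form its *spine*.

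A *fan* is a union of one-port clusters, its *members*, whose ports all end at the same outside node, its *anchor*. We treat these ports as a single port. The *size* of a cluster or fan is its number of nodes of $T$.

The *$j$-value* of a set of darts is a pair: its cardinality, and its number of darts with label $j$. The *$j$-summary* of a cluster or fan consists of:

- for each port, the *port value*: the $j$-value of the darts inside that are reached from the port through nodes of level at least $j$;
- if there is a spine, the *spine value*: the $j$-value of the darts inside that belong to $R_j(\text{spine})$.

The *profile* of a two-port cluster records the minimum level on its spine, whether the spine has a dart, and whether it has a lowest node that is not plain. Plainness refers to the spine extended by both ports.

For $j$ up to the minimum spine level, both port values equal the spine value. We always read them that way and ignore their stored versions.

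A *gate* represents a cluster or fan by partitioning it into at most $b$ *items*. An item is a single node or the set represented by a child gate. Items and gates have pointers to each other. A gate also stores:

- A *header* of $O(b\log\log n)$ bits. It tells how items and ports are joined, and gives the profiles of the two-port child gates. For each single node it gives the kind, level and label. For a class node it also tells which edge leads to the parent, and whether there are exactly two children.
- A *table*. It has a *row* for each child gate and a *column* for each $j\in\{0,\dots,L\}$, holding the children's $j$-summaries.

The header and column $j$ determine the gate's own profile and $j$-summary.

The one exception is a *flat gate*, which represents a fan and may have any number of children. For any level $j$ it supports the following in constant time (Section 6):

- return its $j$-summary, leaving out up to two given children;
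- find a child, other than up to two given ones, with a positive label count at level $j$;
- accept a new $j$-summary from a child, where the time is amortized.

Section 5 constructs, for each tree of $T^*$, a hierarchy of gates whose root represents the whole tree. It satisfies:

> **(H)** A gate of size $s$ has height $O(1+\log_B s)$. Together with its descendants it has $O(s)$ items.

In particular the hierarchy has height $O(h)$.

Let $\mathrm{Copy}(l,r)$ be the following operation on a table. In the rows of the items on the gate's spine, it overwrites columns $l,\dots,r$ by column $r+1$ with the label counts set to zero.

**Lemma 9.** *A table can be stored in $O(\log^{0.2}n)$ words so that reading a column, writing a column and $\mathrm{Copy}$ take constant time. Reading or writing a row, and computing the gate's summaries at all levels, take $O(\log^{0.2}n)$ time.*

*Proof.* Pack the table into words of $\lceil\log^{0.8}n\rceil$ consecutive columns. Each such word has $o(\log n)$ bits in use.

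Keep a bit mask of *alias* columns. In the spine rows, an alias column stands for the nearest higher non-alias column with its label counts zeroed. That column is found by a constant-time search in the mask. To *materialize* a column is to write out what it stands for and clear its bit. This does not change the meaning of any column.

$\mathrm{Copy}(l,r)$ materializes column $l-1$, if it exists, and sets bits $l,\dots,r$. A write to column $j$ first materializes columns $j-1$ and $j$. The remaining operations first materialize all columns, one word at a time from the top. They then need one lookup per word. ∎

A gate is *small* if its size is at most $S$. Small gates store headers but no tables. When an operation needs such a table, it computes the tables of the gate and its descendants from scratch and discards them afterwards. By (H) and Lemma 9 this takes $O(\log^{0.4}n)$ time.

Consequently, any non-flat gate can be *built* from its items in $O(b\log^{0.4}n)=O(\log^{0.5}n)$ time.

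### 4.2 Lazy level changes

Suppose the path of a $\mathrm{Raise}$ or $\mathrm{Lower}$ runs through a gate from port to port. We then do not visit the gate or its descendants. Any other change inside a gate is made only after the gate has been *opened*, and gates are opened from the root downwards.

To open a gate with a spine, let $\mu_0$ be the minimum spine level according to its own header. Let $\mu$ be the minimum recorded for it in its parent's header. In its header, replace $\mu_0$ by $\mu$ in all spine items with minimum $\mu_0$. If $\mu<\mu_0$ and the gate has a table, call $\mathrm{Copy}(\mu+1,\mu_0)$. A gate without a spine needs no action.

**Lemma 10.** *Opening takes constant time. If the parent's header is correct, it makes the gate's header and table correct.*

*Proof.* Let $M$ be the set of lowest spine nodes when the gate was last correct. Each postponed call changed either all of $M$ or nothing in the gate. The first precondition of $\mathrm{Raise}$ ensures that $M$ has remained exactly the set of lowest spine nodes. So the new header is correct.

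Rows of items off the spine are unaffected. The $j$-summary of a spine item depends only on whether the common level of $M$ is at least $j$. Thus only two ranges of $j$ need attention.

If $\mu_0<j\le\mu$, some $\mathrm{Raise}$ took $M$ to level $j$. By its second precondition no spine value changed. The port values at level $j$ are now ignored.

If $\mu<j\le\mu_0$, some $\mathrm{Lower}$ took $M$ from level $j$ to $j-1$. The last node of its path was outside the gate. By its precondition, the spine value of each spine item refers to the same darts at levels $j$ and $j+1$, and none of these darts has label $j$. The same is now true of the port values, since no spine node has level $j$. By downward induction on $j$, $\mathrm{Copy}$ gives the right entries. ∎

We open a gate before reading it, and we open its children before discarding it.

### 4.3 Path operations

**Lemma 11.** *Given (H), all short operations other than $\mathrm{Split}$ and $\mathrm{Merge}$ take $O(h)$ amortized time. $\mathrm{Connected}$ and $\mathrm{First}$ take $O(h)$ worst-case time.*

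*Proof.* $\mathrm{Connected}$ compares root gates. For an operation on a path $P$, open the $O(h)$ gates that contain an end of $P$. Call the other gates *closed*. The path either avoids a closed gate or runs through it from port to port.

An open gate has at most two open children. Hence $P$ is a concatenation of $O(h)$ *runs*, each consisting of consecutive single nodes and closed children of one open gate. The runs are found by lookups on the headers. If the lowest gate containing both ends represents a fan, then $P$ turns at its anchor.

*First and Project.* The profiles give $\mu(P)$ and the first item containing a node of the requested kind. Descend into that item, opening gates on the way. For $\mathrm{Project}(P,x)$, also open the gates containing $x$. The projection is the common node of the three paths between $x$ and the ends of $P$. It cannot lie in a closed gate, which has at most two ports, so the headers locate it.

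*Size.* For every open gate and every port of it not used by $P$, compute an *outer value*. This is the $j$-value of the darts outside the gate that are reached through this port by nodes of level at least $j$.

No end of $P$ lies beyond such a port. The value is therefore determined by the parent's header, column $j$ and outer values. Inside a fan we also pass down the level of the anchor. All outer values are found in one top-down pass.

Now $R_j(P)$ falls into $O(h)$ groups, ordered along $P$:

- For each open fan gate whose anchor lies on $P$, one group consists of the darts of $R_j(P)$ in its closed children. It is placed next to the run that starts or ends with the anchor.
- For each run, one group consists of the remaining darts that project to the run.

A branch leaving $P$ cannot enter an open cluster, since that cluster is connected and meets $P$. So each group's value follows in constant time from one gate and its outer values. We add these values.

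*FindLabel.* Take the first group with a positive label count, and within it the first position that contributes to this count. Follow positive label counts, first upwards through outer values if necessary and then downwards through closed gates. In a gate whose spine lies on $P$, again take the first contributing position. This reaches the required dart in $O(h)$ steps.

*Updates.* For $\mathrm{Raise}$ and $\mathrm{Lower}$, adjust in every run the header entries of the items with minimum $\mu=\mu(P)$. As in Lemma 10, a $\mathrm{Raise}$ needs no change to the rows of closed children. For a $\mathrm{Lower}$, each closed child on $P$ receives in column $\mu$ its entry from column $\mu+1$, with label counts zeroed.

Only summaries of one level change, namely $\mu+1$ for $\mathrm{Raise}$ and $\mu$ for $\mathrm{Lower}$. Recompute this summary and the profile of each open gate, bottom-up, and write them into its parent. $\mathrm{SetLevel}$ and $\mathrm{SetLabel}$ do the same along one root path, for at most two levels.

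Each operation enters $O(1)$ maximal small gates. Their tables cost $O(\log^{0.4}n)=o(h)$ time. ∎

## 5 Neighborhood structure

We now define the hierarchy. It has an outer layer that depends only on $T$, and an inner layer for each neighborhood tree.

### 5.1 The hierarchy

**Pieces.** Apply Theorem 5 to $T$. The *tier* of a node $x$ of the virtual tree is
$$\big\lfloor\min(\operatorname{rank}(x),\log w(x))/k\big\rfloor .$$
A leaf of a path tree has tier $\lfloor\log_B w(x)\rfloor$, and tiers do not decrease upwards. A *piece* is a maximal connected set of virtual nodes of equal tier.

A piece of tier $r$ has $O(B^6)$ nodes. Indeed, within one path tree its ranks lie in a range of length $k+O(1)$, so it has $O(B^2)$ nodes there. Each of its leaves in the topmost path tree has weight below $B^{r+1}$. Path trees below such a leaf that meet the piece have weight at least $B^r$. There are $O(kB)$ of them, because the weight at least halves from a path tree to one hanging from it.

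**Zones.** The *gadget* of a vertex $x$ is $K_x$ without its darts. The gadget of any other node $x$ of $T$ is $x$ alone. In both cases we regard the edges of $T$ at $x$ as the leaves of the gadget.

A leaf leading to a light child has as its *weight* the size of that child's subtree. A gadget node has as its weight the total weight of such leaves below it. We assign *grades*:

- The root $x$, the selected edges and their ancestors have grade equal to the tier of $x$.
- Every other leaf or node has grade $\lfloor\log_B(\text{weight})\rfloor$.

Grades do not decrease upwards. A *zone* is a maximal connected set of gadget nodes and leaves of equal grade. The *top zone* is the one containing $x$.

A zone of grade $r$ has $O(B)$ minimal elements. Apart from $x$ and the selected edges, each has weight at least $B^r$, and their total weight is below $B^{r+1}$.

Suppose a child of a gadget node $X$ has lower grade than $X$. Then everything hanging from that child, light subtrees included, is a one-port cluster. The fan of these clusters is the *bag* of $X$. Each member has the weight and grade of its child of $X$.

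A *chain* is a maximal path of nodes of a zone, excluding its top, that each have exactly one child in the zone. A zone has $O(B)$ *items*:

- its chains, each taken together with the bags of its nodes;
- its other nodes, and their nonempty bags;
- the light subtrees at its leaves.

**Gates.** There are four kinds.

1. *Piece gates.* A piece represents the gadgets of all nodes of $T$ below its top in the virtual tree. These nodes form a segment of a heavy path with its light subtrees, so we get a cluster. The items are the pieces hanging from its inner nodes and the items of the top zones of its path tree leaves. We omit each light subtree whose path tree root is itself in the piece; by the definition of tiers, such a subtree does hang from a top zone. There are $O(B^7)\le b$ items.
2. *Zone gates.* Every zone other than a top zone has a gate with the items above. It represents one member of a bag.
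3. *Chain gates.* A chain is stored as a B-tree of gates with degrees between $B$ and $2B$, except that the root may have smaller degree. Each leaf gate has two items, a node and its bag. Each gate also records the total weight and the maximum grade of the bag members of its nodes. Chains have length $O(\log n)$, so these B-trees have constant depth. Splitting or concatenating chains builds $O(1)$ gates.
4. *Bag gates*, provided by the next lemma, which is proved in Section 6.

**Lemma 12.** *A bag can be represented by a constant-depth hierarchy of gates above its members, with a linear number of items. Inserting a member, deleting a member and uniting two bags take $O(\log^{0.5}n)$ amortized time. The total weight and a member of maximum grade are available within the same time.*

Give a piece gate of tier $r$ the *stage* $2r$, and a zone gate of grade $r$ the stage $2r+1$. Such a gate has size at least $B^r$. Along a downward path the stages strictly decrease, and only $O(1)$ chain and bag gates lie between consecutive gates with stages. This gives the height bound in (H). The bound on items follows because class nodes have at least two children.

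### 5.2 Split and Merge

A *step* is the building of one gate, a split, concatenation or search of a chain, or a bag operation. It takes $O(\log^{0.5}n)$ amortized time. Dividing a zone at one of its edges, or joining two zones along an edge, affects $O(1)$ chains and takes $O(1)$ steps.

**Lemma 13.** *$\mathrm{Split}$ and $\mathrm{Merge}$ take $O(h)$ amortized time.*

*Proof.* Let $X$ be the upper node, and let $Y$ be the child that is created or contracted. Every gadget node other than $Y$ keeps its set of leaves, and hence its grade. The pieces do not change. Open the gates containing $X$ or $Y$, and take these nodes out of their chains.

Set aside the $O(B)$ children of $X$ and $Y$ that share a zone with their parent. Also set aside the children named in the operation, deleting them from a bag if necessary. All other children stay in their bags.

A $\mathrm{Merge}$ now unites the two bags. A $\mathrm{Split}$ leaves the bag with $X$ if two children move, and hands it to $Y$ if all but one move. In a $\mathrm{Split}$ we then compute the grade of $Y$ from the recorded weights. We take out of its bag the $O(B)$ members that now have this grade, and set them aside too.

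Finally, working upwards, attach $Y$ (after a $\mathrm{Split}$) and each child that was set aside to its new parent. It joins the parent's zone if their grades agree, and enters the parent's bag otherwise. All this takes $O(B)$ steps, which is $o(h)$ time.

Let $g$ be the zone or piece gate that holds the zone of $X$. It is rebuilt in place. Inside $g$ we have only contracted or expanded an edge between two nodes of equal level. So $g$ and its ancestors keep their weights and all their summaries, and we leave their rows alone. Only the plainness bit of their profiles can change, and we update it in $O(h)$ time. ∎

### 5.3 Link, Cut and Evert

**Lemma 14.** *A long operation takes $O(\log^{1.6}n)$ amortized time.*

*Proof.* A $\mathrm{Link}$ first everts one of its endpoints, so assume that this endpoint is a root. We compare the states before and after the operation.

For $\mathrm{Evert}$, let $\pi$ be the path between the old and new roots. Otherwise let $\pi$ be the path from the lower end of the edge to the root, in the state where the edge is present. Only nodes of $\pi$ change their parent or their subtree size.

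Call a node of $\pi$ *dirty* if it is an end of $\pi$, an end of the linked or cut edge, or has a light child on $\pi$ in one of the two states. All other nodes keep their selected edges and light subtrees. The dirty nodes lie on $O(1)$ root paths of the old and new virtual trees. So there are $O(\log n)$ of them, and we find and report them by walking these paths.

*Repairing a gadget.* Let $x$ be dirty. Call an edge at $x$ *special* if it lies on $\pi$ or is selected in one of the states. There are $O(1)$ special edges. Let $U$ be the union of their root paths in the gadget, together with $x$. Only elements of $U$ can change grade. Suppose $U$ meets $z$ zones before the operation and $z'$ zones after it.

To dismantle, take the old zones meeting $U$ out of their bags. There are $O(zB)$ children outside $U$ that share a zone with a parent in $U$. Give each its own zone and put it into its parent's bag. Concatenate the nodes of $U$ into $O(1)$ chains and single nodes.

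To reassemble, use the weights recorded in these chains to find the $O(z')$ places where the new grade changes, and split there. Use the recorded maximum grades to find the $O(z'B)$ bag members that now have their parent's grade, and join them to its zone. Build the zones bottom-up and insert them into their bags. The total is $O((z+z')B)$ steps.

We now bound the number of zones in either state. The root path of a selected edge meets one zone. That of a light edge of weight $s$ meets $O(1+\log(w(x)/s))$ zones. Over the light edges of $\pi$, these terms telescope to $O(\log n)$.

A special light edge off $\pi$ is heavy in the other state. Let $o$ be one plus the total size of the subtrees of the children of $x$ off $\pi$. This number is the same in both states, so $s>o/2$. A light child on $\pi$ has size at most $o$, so $w(x)\le2o$. Such an edge therefore contributes $O(1)$ zones. All gadgets together need $O(B\log n)$ steps.

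*Repairing the pieces.* In both states, mark the dirty nodes, their virtual ancestors, and the path tree nodes whose subtrees change. A heavy path that changes contains a root or hangs from a dirty node. So the marked set is closed under taking ancestors.

An unchanged marked node has a dirty leaf below it in its own path tree, in both states. It therefore lies on one of the $O(1)$ root paths above. With Theorem 5, this shows that $O(\log n)$ nodes are marked. Unmarked nodes keep their tiers, clusters and ports.

Going downwards, open and discard every piece gate that contains a marked node. Build gates for the at most $b$ unmarked remnants of its piece, and dismantle the gadgets of its dirty nodes. Then, going upwards in the new virtual tree, reassemble these gadgets and build the new pieces. Each new piece absorbs the adjacent pieces of its own tier.

This takes $O(b\log n)$ steps, or $O(\log^{1.6}n)$ time. ∎

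## 6 Bag structure

We prove Lemma 12 and implement flat gates. Let $\beta=\lceil\log^3n\rceil$.

**Description of the data structure.** The members of a bag are divided into a *buffer* with fewer than $\beta$ members and *chunks* with between $\beta/2$ and $2\beta$ members. The buffer and each chunk are stored as B-trees of gates of degree $O(B)$. These have constant depth, and they record total weights and maximum grades.

The chunks are the children of a flat gate. The top gate of the bag has the buffer and the flat gate as its items, omitting either if it is empty.

A fan has $2(L+1)$ counters in its summaries. For each of these, a chunk has a *computed total*, obtained by adding the rows of its members. It also has a *reported total*, which may be out of date. To *report* is to set the second equal to the first. The flat gate stores:

- for each counter, the exact sum of the reported totals, and a rounded copy of this sum in a packed row;
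- for each level, a doubly linked list of the chunks with a positive reported label count;
- the exact total weight;
- lists of the chunks by maximum grade, with a bit mask of the nonempty lists.

A report takes constant time. So do the flat gate queries of Section 4.1, since the sums are exact and reported totals can be subtracted from them. When an update from Section 4.3 passes through a chunk, the chunk reports the counters of that level. The flat gate uses $O(\log n)$ words per chunk, which is $O(1)$ per member.

**Operations.** An insertion goes into the buffer. A buffer that has at least $\beta$ members becomes a chunk and reports all its counters.

A union concatenates the two buffers. If both bags have chunks, it also adds their sums and concatenates their lists, in $O(\log n)$ time. It then redirects the parent pointers of the smaller set of chunks.

A deletion from the buffer is an ordinary B-tree deletion. A deletion from a chunk erases the member's row and recomputes the rows of its ancestors in the chunk. It does not rebalance, and it leaves the rows of the other members unchanged. (Rows in small gates are exact, so recomputing them does not change them.)

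The chunk then reports every counter whose computed total is less than its reported total divided by $(1+\eta)^2$. These counters are found by lookups, in $O(\log^{0.2}n)$ time plus constant time per report. A chunk with fewer than $\beta/2$ members is dissolved, and its members are reinserted.

Each operation ends by rebuilding the top gate of the bag.

**Time analysis.** Apart from reports and the handling of whole chunks, each operation builds $O(1)$ gates. Reinsertions are charged to the deletions from the dissolved chunk. So $q$ operations create $O(q/\beta)$ chunks.

Creating or dissolving a chunk costs $O(\log n)$ time in the flat gate. The number of unions of two flat gates is at most the number of chunks created.

For the redirected pointers, consider $\sum c\log c$ over all flat gates, where $c$ is the number of chunks. A union raises this sum by at least the number of redirections. Dissolving a chunk lowers it by $O(\log n)$, and it never exceeds $O(\log n)$ per chunk. So there are $O(\log n)$ redirections per chunk created.

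It remains to count the reports caused by deletions.

**Lemma 15.** *Fix a chunk and one counter. Suppose that updates change a member's value for this counter $q$ times during the life of the chunk. Then deletions cause $O(q+\log^2n)$ reports of this counter.*

*Proof.* For a set $A$ of current members, let $\sigma(A)$ be the exact sum of their stored values. Let $\varphi$ be the largest length $r$ of a sequence $A_1\supset\dots\supset A_r$ with
$$\sigma(A_r)>0\quad\text{and}\quad\sigma(A_l)\ge(1+\eta)\,\sigma(A_{l+1})\ \text{ for all }l<r.$$
Initially $\varphi=O(\eta^{-1}\log n)=O(\log^2n)$. Deletions do not raise $\varphi$.

Changing the value of one member $y$ raises $\varphi$ by at most one. To see this, take a valid sequence for the new values. Drop the last set that contains $y$, if any, and remove $y$ from the earlier sets. Subtracting a common amount from two sums only increases their ratio, so the result is a valid sequence. It does not involve $y$, so it was also valid before the change.

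Now consider a report caused by a deletion. Every change of a value is reported at once, so only deletions have occurred since the previous report. A computed total lies between $\sigma/(1+\eta)$ and $\sigma$, where $\sigma$ is the exact sum over all members. By the reporting rule, this exact sum has dropped from a positive value by a factor of at least $1+\eta$.

The member set at the previous report can therefore be prepended to any sequence that is valid now. So $\varphi$ has decreased by at least one since that report. ∎

Over all $O(\log n)$ counters, this gives $O(\log^3n)=O(\beta)$ reports per chunk, plus $O(1)$ for each update passing through it. This proves Lemma 12 and the amortized bound for flat gates.

## 7 Approximate counting and space

**Accuracy.** A gate computes a counter by adding nonnegative counters and rounding. A reported total is always within a factor $(1+\eta)^2$ of the exact sum of its members' stored values. The only subtractions remove reported totals from their exact sum, so they introduce no error. Copying a counter to another level, or keeping it after a $\mathrm{Split}$ or $\mathrm{Merge}$, happens only when the true values agree.

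Only $O(1)$ gates separate a gate with a stage from its nearest descendants with stages, and those have smaller stages. By induction on the stage $r$, every counter for a gate of stage $r$ is within a factor $(1+\eta)^{O(r+1)}$ of the truth. A query adds $O(h)$ further roundings. The total error is a factor
$$(1+\eta)^{O(h)}=e^{O(1/\log\log n)}\le1.1,$$
as $\mathrm{Size}$ requires. Since the error is multiplicative, a counter is zero exactly when its true value is zero. Hence $\mathrm{FindLabel}$ is exact.

**Space.** Path trees, headers, pointers and flat gates take $O(N)$ words. Gates of equal height represent disjoint sets. By (H), a gate of height $t$ has size at least $B^{\Omega(t)-O(1)}$. Since $S=B^{O(1)}$, the number of gates that are not small is at most
$$\sum_{t\ge0}\frac{N}{\max\big(S,\;B^{\Omega(t)-O(1)}\big)}=O(N/S).$$
Each has a table of $O(S)$ words, so the tables also take $O(N)$ words.

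Together with Lemmas 11, 13 and 14, this proves Lemma 4. In the application $N=O(n+m)$, and the initial forest of $n$ isolated vertices is built in $O(n)$ time. By Lemma 3 an update takes amortized time
$$O(h\log n+\log^{1.6}n)=O(\log^2n/\log\log n),$$
and a query takes worst-case time $O(h)$. This proves Theorem 1. ∎
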